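# A short proof of the one percent property for free groups, with the optimal modulus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breuillard and Jacobé de Naurois proved that a probability measure on a free group whose convolution operator has norm greater than $\varepsilon$ gives mass at least $\delta(\varepsilon)>0$ to a coset of a cyclic subgroup. We give a short, self-contained proof that works directly in the Cayley tree. We also show that the best modulus has order $\varepsilon^2/\log^2(1/\varepsilon)$. The previous lower bound was $\exp(-C\varepsilon^{-14})$.

## 1. Introduction

Let $F$ be a free group of any rank, and let $\lambda$ be its left regular representation on $\ell^2(F)$. A *cyclic coset* is a set $hC$, where $h\in F$ and $C$ is a cyclic subgroup, possibly trivial. Left and right translates of cyclic cosets are cyclic cosets. For a probability measure $\mu$ on $F$, put
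$$\lambda(\mu)=\sum_g\mu(g)\lambda(g),\qquad m(\mu)=\sup\{\mu(H): H\text{ a cyclic coset}\}.$$

A group has the *one percent property* if for every $\varepsilon>0$ there is $\delta>0$ such that every probability measure $\mu$ with $\|\lambda(\mu)\|>\varepsilon$ gives mass at least $\delta$ to a coset of an amenable subgroup. The main theorem of Breuillard and Jacobé de Naurois [2] is that free groups have this property. We prove it in the following form, with no assumption of symmetry or finite support.

**Theorem 1.** *Let $\varepsilon>0$, and let $\mu$ be a probability measure on $F$ with $\|\lambda(\mu)\|>\varepsilon$. Then some cyclic coset has $\mu$-mass at least $\varepsilon^5/345600$.*

### Previous work

As recounted in [2], the question was first studied in Sert's thesis and was posed again by Becker and Breuillard. The only earlier proof we know is that of [2]. It combines:

- Ozawa's theorem that free groups are uniformly exact [6], proved using ultrapowers, $\Lambda$-trees and amenable equivalence relations;
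- the Akemann–Ostrand formula for the norm of a sum of free generators;
- a new Tits alternative for subvarieties of $\mathrm{SL}_2(\mathbb C)$, together with a Bézout inequality;
- the Lyndon–Schützenberger theorem on the equation $a^n=b^mc^p$.

Using an effective version of uniform exactness communicated by Ozawa, the authors obtain the modulus $\exp(-8^{21}\varepsilon^{-14})$. They suggest that a polynomial bound might hold [2, §5].

### What is new

Our proof uses none of these ingredients. The only group-theoretic result it quotes is that abelian subgroups of free groups are cyclic.

The idea is as follows. Given two measures on the Cayley tree, we mark a few vertices for each, so as to cut it into light pieces. If $g$ carries a substantial part of one measure onto the other, then the two sets of marks must meet or interlace along a geodesic. Interlacing confines $g$ to one of a few cyclic cosets, because overlapping occurrences of a word differ by commuting shifts.

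Section 2 contains the whole proof. Section 3 is not needed for Theorem 1. It shows that the same covering estimate gives the best modulus up to a constant factor. Logarithms are natural.

**Theorem 2.** (a) *For every probability measure $\mu$ on $F$, with $m=m(\mu)$,*
$$\|\lambda(\mu)\|\le \sqrt m\,\Bigl(1+52\log\frac1m\Bigr).$$

(b) *Let $F$ be nonabelian, and put $\delta_*(\varepsilon)=\inf\{m(\mu):\|\lambda(\mu)\|>\varepsilon\}$. For $0<\varepsilon\le 1/2$,*
$$\frac1{1250^2}\cdot\frac{\varepsilon^2}{\log^2(1/\varepsilon)}\ \le\ \delta_*(\varepsilon)\ \le\ 27\,\frac{\varepsilon^2}{\log^2(1/\varepsilon)}.$$

Amenable subgroups of free groups are cyclic, so (b) determines the order of the optimal one percent modulus. We have not optimized the constants.

### Sources of the ideas

The two lemmas below are variants of standard facts, and we prove both in full. Lemma 3 is a form of the observation, used in compressed pattern matching, that the occurrences of a word touching a fixed position form an arithmetic progression; see [5]. Lemma 4 is a greedy tree separator followed by a version of the least common ancestor closure; see [4, §2.6.1]. Periodic words also underlie the work of Razborov and Safin on product sets in free groups [7]. Passing to a level set of a matrix coefficient, at the end of Section 2, is as in [2]. The new step is Proposition 5.

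## 2. Proof of Theorem 1

Fix a basis of $F$. We identify elements of $F$ with reduced words and with vertices of the Cayley tree $T$, on which $F$ acts by left multiplication. Write $|x|$ for word length and $[x,y]$ for the geodesic from $x$ to $y$. Write $x\preceq y$ if $x$ is a prefix of $y$, and $x\prec y$ if it is a proper prefix. Put $T_v=\{y:v\preceq y\}$, so that $T_1=F$.

A *weight* is a finitely supported function $\alpha:F\to[0,\infty)$, regarded as a measure. We write
$$\|\alpha\|_1=\alpha(F),\qquad (g\alpha)(x)=\alpha(g^{-1}x),\qquad \alpha\wedge\beta=\min(\alpha,\beta).$$

**Lemma 3 (overlapping occurrences).** *Let $r,w$ be reduced words and $j$ an integer. Let $P(r,w,j)$ be the set of words $x$ such that the concatenation $xw$ is a prefix of $r$ and $|x|\le j\le |x|+|w|$. Then $P(r,w,j)$ is contained in a cyclic coset.*

*Proof.* Assume the set is nonempty. List its elements as $x_0\prec\dots\prec x_k$ and write $x_i=x_{i-1}u_i$. Then $\sum_i|u_i|=|x_k|-|x_0|\le|w|$. Both $x_{i-1}w$ and $x_{i-1}u_iw$ are prefixes of $r$, so $w$ is a prefix of $u_iw$.

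Let $i\ne l$. Applying the last observation twice shows that $w$ is a prefix of the concatenation $u_iu_lw$. Since $|u_i|+|u_l|\le |w|$, the word $u_iu_l$ is the prefix of $w$ of length $|u_i|+|u_l|$. By symmetry, so is $u_lu_i$. Hence the subgroup $C=\langle u_1,\dots,u_k\rangle$ is abelian, and therefore cyclic. Every $x_i$ lies in $x_0C$. ∎

Call two distinct points $a,b$ of a set $M\subset F$ *consecutive* if $[a,b]\cap M=\{a,b\}$.

**Lemma 4 (marking the tree).** *For every weight $\alpha$ there is a set $M\subset F$ with $|M|\le2\|\alpha\|_1$ such that:*

1. *each component of $T\setminus M$ has $\alpha$-mass at most $1$ and is adjacent to at most two points of $M$;*
2. *there are at most $2|M|$ ordered pairs of consecutive points of $M$.*

*Proof.* We first find a set $M_0$, of size at most $\|\alpha\|_1$, that meets every connected set of mass greater than $1$. We use induction on the size of the support. If $\|\alpha\|_1\le1$, take $M_0=\varnothing$. Otherwise, choose a longest word $v$ with $\alpha(T_v)>1$. A connected set that meets $T_v$ but avoids $v$ lies in $T_{v'}$ for some $v'\succ v$, so it has mass at most $1$. It therefore suffices to add $v$ to the set obtained by induction for $\alpha\mathbf 1_{F\setminus T_v}$. That weight has total mass less than $\|\alpha\|_1-1$, so the size bound holds.

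If $M_0$ is empty, take $M=\varnothing$. Otherwise, let $Y$ be the smallest subtree containing $M_0$, and let $M$ consist of $M_0$ and the vertices of degree at least $3$ in $Y$. A finite tree has at most as many such vertices as leaves, and the leaves of $Y$ lie in $M_0$. So $|M|\le2|M_0|$.

A component $D$ of $T\setminus M$ avoids $M_0$, so it has mass at most $1$. If $D$ were adjacent to three points of $M$, these would span a tripod in $Y$ with centre in $D$. But that centre would belong to $M$. This proves (1).

Every vertex of $Y\setminus M$ has degree $2$ in $Y$. Suppressing these vertices gives a tree with vertex set $M$, whose $|M|-1$ edges are the unordered consecutive pairs. This proves (2). ∎

**Proposition 5.** *For all weights $\alpha,\beta$ and all $t>0$, the set*
$$\{g\in F:\|\alpha\wedge g\beta\|_1>t\}$$
*is covered by at most $2700\,\|\alpha\|_1\|\beta\|_1/t^2$ cyclic cosets.*

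*Proof.* Multiplying both weights by $15/t$, we may assume that $t=15$. Let $M$ and $N$ be the sets given by Lemma 4 for $\alpha$ and $\beta$. We will use at most $3|M||N|\le12\|\alpha\|_1\|\beta\|_1$ cosets. This suffices, as $12\cdot15^2=2700$.

At most $|M||N|$ elements $g$ satisfy $M\cap gN\ne\varnothing$, and we cover them by singletons. Now suppose that $M\cap gN=\varnothing$ and that $\sigma=\alpha\wedge g\beta$ has total mass greater than $15$. Since $\sigma\le\alpha$ and $\sigma\le g\beta$, both $M$ and $gN$ have property (1) of Lemma 4 for the weight $\sigma$.

*Step 1: moving to the next mark.* Let $Z$ be $M$ or $gN$, and let $k\ge0$. We claim:

> $(*)$ If $\sigma(T_v)>2k+1$, then there is $z\succeq v$ with $[v,z]\cap Z=\{z\}$ and $\sigma(T_z)>k$.

If $v\in Z$, take $z=v$. Otherwise, let $D$ be the component of $T\setminus Z$ containing $v$. Each $y\in T_v\setminus D$ lies in $T_z$, where $z$ is the first point of $Z$ on $[v,y]$. These points $z$ are adjacent to $D$, so there are at most two of them. Since $\sigma(T_v\setminus D)>2k$, one of them has $\sigma(T_z)>k$.

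*Step 2: the marks interlace.* Start at $v=1$ and apply $(*)$ four times in succession, with $k=7,3,1,0$ and $Z=gN,M,gN,M$. We obtain
$$x_0\prec q_0\prec y\prec r,\qquad x_0,y\in gN,\qquad q_0,r\in M,$$
with $[q_0,y]\cap gN=\{y\}$ and $[y,r]\cap M=\{r\}$. The prefixes are proper because $M$ and $gN$ are disjoint.

Let $x$ be the longest proper prefix of $y$ in $gN$, and let $q$ be the longest proper prefix of $r$ in $M$. These exist, since $x_0$ and $q_0$ are candidates. The two intersection conditions give $x\prec q_0\preceq q\prec y$. Thus
$$x\prec q\prec y\prec r. \tag{I}$$

*Step 3: counting.* The points $a=g^{-1}x$ and $b=g^{-1}y$ are consecutive in $N$, and $a^{-1}b=x^{-1}y$. By (I), we have $x\in P(r,a^{-1}b,|q|)$. Therefore
$$g=xa^{-1}\in P(r,a^{-1}b,|q|)\,a^{-1}.$$
By Lemma 3, the set on the right lies in a cyclic coset. This set depends only on $r$ and $(a,b)$, because $q$ is determined by $r$ and the fixed set $M$. There are at most $|M|$ choices of $r$ and at most $2|N|$ choices of $(a,b)$. So $2|M||N|$ further cosets suffice. ∎

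*Proof of Theorem 1.* Since $\mu\ge0$ and finitely supported functions are dense in $\ell^2(F)$, there are finitely supported unit vectors $\xi,\zeta\ge0$ with
$$\sum_g\mu(g)\langle\lambda(g)\xi,\zeta\rangle>\varepsilon .$$
Each inner product is at most $1$, so the set $\Omega=\{g:\langle\lambda(g)\xi,\zeta\rangle>\varepsilon/2\}$ has $\mu(\Omega)>\varepsilon/2$.

Put $\alpha=\zeta^2$ and $\beta=\xi^2$. These are weights of total mass $1$. By Cauchy–Schwarz,
$$\langle\lambda(g)\xi,\zeta\rangle=\sum_x\sqrt{\min(\alpha,g\beta)(x)}\,\sqrt{\max(\alpha,g\beta)(x)}\le\sqrt{2\|\alpha\wedge g\beta\|_1}.$$
Hence $\|\alpha\wedge g\beta\|_1>\varepsilon^2/8$ for every $g\in\Omega$. By Proposition 5, $\Omega$ is covered by at most $172800\,\varepsilon^{-4}$ cyclic cosets. One of them has $\mu$-mass at least $\varepsilon^5/345600$. ∎

## 3. The optimal modulus

To prove Theorem 2(a), we replace Cauchy–Schwarz by an identity. The logarithm comes from integrating over scales, much as in Bilu and Linial's converse to the expander mixing lemma [1].

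*Proof of Theorem 2(a).* Note that $0<m\le1$. Let $\xi,\zeta\ge0$ be finitely supported unit vectors, and put $\alpha=\zeta^2$ and $\beta=\xi^2$. For real numbers $A,B\ge0$,
$$\sqrt{AB}=\frac12\int_0^\infty\min(sA,B/s)\,\frac{ds}s .$$
Consequently,
$$\langle\lambda(\mu)\xi,\zeta\rangle=\frac12\int_0^\infty\Phi(s)\,\frac{ds}{s},\qquad\text{where}\quad \Phi(s)=\sum_g\mu(g)\,\|s\alpha\wedge s^{-1}g\beta\|_1 .$$
Clearly $\Phi(s)\le\min(s,1/s)$. The total masses of $s\alpha$ and $s^{-1}\beta$ have product $1$, so Proposition 5 also gives
$$\Phi(s)=\int_0^\infty\mu\{g:\|s\alpha\wedge s^{-1}g\beta\|_1>t\}\,dt\le\int_0^\infty\min\Bigl(1,\frac{2700\,m}{t^2}\Bigr)dt=2\sqrt{2700\,m}\le104\sqrt m .$$
Use the second bound for $\sqrt m\le s\le1/\sqrt m$ and the first elsewhere. This yields
$$\langle\lambda(\mu)\xi,\zeta\rangle\le\frac12\Bigl(\sqrt m+104\sqrt m\log\frac1m+\sqrt m\Bigr).$$
Taking the supremum over $\xi$ and $\zeta$ proves (a). ∎

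The matching examples are uniform measures on spheres. Their norms are known exactly (see [3]), but a direct estimate is enough here.

**Lemma 6.** *Let $F_2\le F$ be generated by two basis elements. For $n\ge1$, let $\mu_n$ be the uniform measure on the $4\cdot3^{n-1}$ words of length $n$ in $F_2$. Then*
$$m(\mu_n)\le\frac94\,3^{-n}\qquad\text{and}\qquad\|\lambda(\mu_n)\|\ge\frac{n+1}2\,3^{-n/2}.$$

*Proof.* For the first bound, we show that a coset $h\langle c\rangle$ with $c\ne1$ contains at most three words of length $n$. The element $c$ translates a line $L\subset T$, its axis, by some $\tau\ge1$. Parametrize $L$ by $\mathbb Z$ in the direction of translation, with the projection of $h^{-1}$ at $0$. The vertex $c^k$ lies at distance $d(1,L)$ from $L$ and projects to $p+k\tau$, for some fixed integer $p$. Whenever $p+k\tau\neq0$,
$$|hc^k|=d(h^{-1},c^k)=d(h^{-1},L)+|p+k\tau|+d(1,L).$$
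The right side equals $n$ for at most two values of $k$, and at most one value of $k$ was excluded.

For the second bound, take an integer $R>2n$. Put $\xi(x)=3^{-|x|/2}$ for $x\in F_2$ with $|x|\le R$, and $\xi(x)=0$ otherwise. Then $\|\xi\|_2^2=1+4R/3$.

Fix $g\in F_2$ of length $n$, and let $0\le k\le n<\ell\le R-n$. At least $2\cdot3^{\ell-k-1}$ words $x\in F_2$ of length $\ell$ have a longest common prefix with $g$ of length exactly $k$. Each of them satisfies $|g^{-1}x|=\ell+n-2k\le R$. Their total contribution to $\langle\lambda(g)\xi,\xi\rangle$ is at least
$$2\cdot3^{\ell-k-1}\cdot3^{-\ell/2}\cdot3^{-(\ell+n-2k)/2}=\tfrac23\,3^{-n/2}.$$
Summing over $k$ and $\ell$ and averaging over $g$ gives
$$\langle\lambda(\mu_n)\xi,\xi\rangle\ge\tfrac23(n+1)(R-2n)\,3^{-n/2}.$$
Divide by $\|\xi\|_2^2$ and let $R\to\infty$. ∎

*Proof of Theorem 2(b).* Suppose that $\|\lambda(\mu)\|>\varepsilon$, and put $m=m(\mu)$. Since $345600<2^{19}\le\varepsilon^{-19}$, Theorem 1 gives $m\ge\varepsilon^{24}$. By (a),
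$$\varepsilon<\sqrt m\,\bigl(1+1248\log(1/\varepsilon)\bigr)\le1250\sqrt m\,\log(1/\varepsilon).$$
This proves the lower bound.

For the upper bound, let $n$ be the largest positive integer with $\frac{n+1}2\,3^{-n/2}>\varepsilon$. It exists because $n=1$ qualifies and the left side tends to $0$. By maximality,
$$(n+2)\,3^{-(n+1)/2}\le2\varepsilon .$$
This gives $3^{-n}\le12\varepsilon^2/(n+2)^2$. It also gives $3^{-(n+1)/2}\le\varepsilon$, whence $n+2\ge\log(1/\varepsilon)$. By Lemma 6, we have $\|\lambda(\mu_n)\|>\varepsilon$ and
$$m(\mu_n)\le\frac{27\,\varepsilon^2}{(n+2)^2}\le\frac{27\,\varepsilon^2}{\log^2(1/\varepsilon)}.$$
This completes the proof. ∎

## References

[1] Y. Bilu and N. Linial, *Lifts, discrepancy and nearly optimal spectral gap*, Combinatorica 26 (2006), 495–519.

[2] E. Breuillard and F. Jacobé de Naurois, *The one percent property for free groups*, arXiv:2610.18106 (2026).

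[3] A. Figà-Talamanca and M. A. Picardello, *Harmonic Analysis on Free Groups*, Marcel Dekker, 1983.

[4] F. V. Fomin, D. Lokshtanov, N. Misra and S. Saurabh, *Planar F-Deletion: Approximation, Kernelization and Optimal FPT Algorithms*, arXiv:1204.4230 (2012).

[5] Y. Lifshits, *Solving classical string problems on compressed texts*, arXiv:cs/0604058 (2006).

[6] N. Ozawa, *Uniform amenability at infinity*, arXiv:2604.22412 (2026).

[7] S. R. Safin, *Powers of sets in free groups*, arXiv:1005.1820 (2010).
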